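\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\Cy}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Nitsche bound for energy-minimal diffeomorphisms onto noncircular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec, Koh, Kovalev and Onninen conjectured that an energy-minimal diffeomorphism between doubly connected planar domains can exist only if $\Mod\Omega^*\ge\log\cosh\Mod\Omega$, as is the case for circular annuli. We disprove this for every value of $L=\Mod\Omega$. The infimum of the possible moduli of the target is $\exp(-\pi^2/L+O(\log\frac1L))$ as $L\to0$, and $L-\log2+O(1/L)$ as $L\to\infty$. The conjectured inequality becomes a sharp theorem when the target is measured by areas. We also show that their existence theorem does not extend to higher connectivity.
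\end{abstract}
\maketitle

\section{Introduction}

A conformal map between two planar domains has the least Dirichlet energy among all homeomorphisms between them. The variational side of Geometric Function Theory asks what takes its place when the domains are not conformally equivalent. Given bounded domains $\Omega,\Omega^*\subset\mathbb C$, one minimizes
\[
\E[h]=\int_\Omega|Dh|^2=\int_\Omega\big(|h_x|^2+|h_y|^2\big)
\]
among orientation-preserving homeomorphisms $h$ of $\Omega$ onto $\Omega^*$ in $W^{1,2}$. No boundary values are prescribed. A diffeomorphism that attains the infimum is called \emph{energy-minimal}. It need not exist, because minimizing sequences may squeeze a part of $\Omega$ into the boundary of the target.

The problem first becomes nontrivial for doubly connected domains. We write $\Mod\Omega=\log(R/r)$ if $\Omega$ is conformally equivalent to $\{r<|z|<R\}$. Throughout, $L=\Mod\Omega$ is finite.

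When $\Omega^*$ is a circular annulus the answer is known. An energy-minimal diffeomorphism exists exactly when the \emph{Nitsche bound}
\begin{equation}\label{nitsche}
\Mod\Omega^*\ge\log\cosh\Mod\Omega
\end{equation}
holds \cite{AIM,IO1}. The borderline case is the Nitsche map $z\mapsto\frac12(z+1/\bar z)$ on $\{1<|z|<e^L\}$. For circular targets, \eqref{nitsche} is even necessary for the existence of a harmonic homeomorphism. This was conjectured by Nitsche \cite{Ni} and proved in \cite{IKO1}. General targets were treated by Iwaniec, Koh, Kovalev and Onninen.

\begin{proposition}[\cite{IKKO}]\label{known}
Let $\Omega$ and $\Omega^*$ be bounded doubly connected domains. If $\Mod\Omega^*\ge L$, then an energy-minimal diffeomorphism exists. Conversely, if one exists, then $\Mod\Omega^*\ge\Upsilon(L)L$, where $\Upsilon$ is a positive function that tends to $1$ at infinity.
\end{proposition}

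Kalaj \cite{Ka} extended the existence theory to Riemann surfaces. As the sharp form of the converse, the authors of \cite{IKKO} proposed the following.

\begin{conjecture}[\cite{IKKO}]\label{conj}
If bounded doubly connected domains $\Omega$ and $\Omega^*$ admit an energy-minimal diffeomorphism, then \eqref{nitsche} holds. If the two sides are finite and equal, then $\Omega^*$ is a circular annulus.
\end{conjecture}

Both assertions fail, for every $\Omega$ of finite modulus.

\begin{theorem}\label{thmA}
For every $L>0$ there is a domain $\Omega^*$, bounded by two strictly convex real-analytic curves, such that an energy-minimal diffeomorphism of $\Omega$ onto $\Omega^*$ exists and
\[
\Mod\Omega^*<\log\cosh L .
\]
There is also such a domain, not a circular annulus, with $\Mod\Omega^*=\log\cosh L$.
\end{theorem}

The proof shows that among minimizers whose normal derivative vanishes on the inner boundary, the Nitsche map has the \emph{thickest} target. It is then natural to ask for the true bound
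\[
F(L)=\inf\{\Mod\Omega^*:\ \text{there is an energy-minimal diffeomorphism of $\Omega$ onto $\Omega^*$}\}.
\]
The conjecture predicted $F(L)\sim L^2/2$ for small $L$. In fact $F$ is exponentially small there, while for large $L$ the prediction is asymptotically correct.

\begin{theorem}\label{thmB}
For all $L>0$, with $\delta=e^{-\pi^2/L}$,
\begin{equation}\label{twosided}
\frac2\delta\log\cosh\frac{\delta L}2\le F(L)<\log\cosh L .
\end{equation}
Moreover,
\begin{align}
\log F(L)&=-\pi^2/L+O\big(\log(1/L)\big)&&\text{as }L\to0,\label{small}\\
F(L)&=L-\log2+O(1/L)&&\text{as }L\to\infty.\label{large}
\end{align}
\end{theorem}

We do not determine $F(L)$ exactly at any fixed $L$. An exact bound does hold for a different measure of thickness. Let $K$ be the bounded component of $\mathbb C\setminus\Omega^*$, and write $|\cdot|$ for area. Carleman's inequality \cite{Ca} says that
\[
\Mod\Omega^*\le\frac12\log\frac{|\Omega^*\cup K|}{|K|},
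\]
and circular annuli give equality. With the right-hand side in place of $\Mod\Omega^*$, Conjecture~\ref{conj} is true, including its rigidity statement.

\begin{theorem}\label{thmC}
If there is an energy-minimal diffeomorphism $h$ of $\Omega$ onto $\Omega^*$, then
\begin{equation}\label{area}
|\Omega^*\cup K|\ge(\cosh L)^2\,|K| .
\end{equation}
Equality holds if and only if $h$ is the Nitsche map, up to a conformal change of variable in $\Omega$ and a similarity of the target.
\end{theorem}

Our tools are the free Lagrangians of Iwaniec and Onninen \cite{IO1}. For Theorem~\ref{thmC} we use an idea from the work of Koski and Onninen \cite{KO} on weighted Dirichlet energies. The enclosed area is multiplied by a weight read off from the radial minimizer, and the resulting tangential term is estimated by the isoperimetric inequality on each circle. In \cite{KO} this compares energies of maps onto a fixed annulus. Here it compares targets of different shapes.

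\subsection{Domains of higher connectivity}
Suppose that $\Omega\subset\Omega^*$ and that the inclusion is a homotopy equivalence. In the doubly connected case, Proposition~\ref{known} provides an energy-minimal diffeomorphism. Whether this remains true in higher connectivity is a second problem left open in \cite{IKKO}. It does not.

\begin{theorem}\label{thmD}
For every $n\ge3$ there are domains $\Omega\subset\Omega^*$, each bounded by $n$ disjoint circles, such that the inclusion is a homotopy equivalence and no energy-minimal diffeomorphism of $\Omega$ onto $\Omega^*$ exists.
\end{theorem}

\section{Analysis of the minimizers and the definition of the function $\omega$}

We begin with a standard consequence of inner variation; see \cite{IKKO,IO2}.

\begin{lemma}\label{hopf}
Let $\Omega$ be bounded by finitely many disjoint circles, and let $h$ be an energy-minimal diffeomorphism. Then $h$ is harmonic. The function $\varphi=h_z\overline{h_{\bar z}}$ extends holomorphically across $\partial\Omega$, and $(z-a)^2\varphi$ is real on a boundary circle with center $a$.
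\end{lemma}

\begin{proof}
Small compactly supported perturbations of $h$ are again diffeomorphisms. So $h$ is harmonic, and $\varphi$ is holomorphic and integrable.

Near a boundary circle, compute $\varphi$ in a logarithmic coordinate $\zeta=t+i\theta$ in which $\Omega$ is given by $t>0$. Let $\eta$ be a smooth vector field, supported near $\{t=0\}$ and purely imaginary on it. Composing $h$ with the flow of $\eta$ gives $\re\int_{t>0}\varphi\,\eta_{\bar\zeta}=0$. Extend $\varphi$ by $\varphi(-\bar\zeta)=\overline{\varphi(\zeta)}$, and take $\eta(\zeta)=\xi(\zeta)-\overline{\xi(-\bar\zeta)}$ for an arbitrary test function $\xi$. We get $\re\int\varphi\,\xi_{\bar\zeta}=0$, and Weyl's lemma finishes the proof.
\end{proof}

The energy is conformally invariant in the domain. Until the last section we therefore replace $\Omega$ by the cylinder
\[
\Cy_L=\{\zeta=t+i\theta:\ 0<t<L,\ \theta\in\mathbb R/2\pi\mathbb Z\},
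\]
with the end $t=0$ corresponding to $K$. The curves $h(t,\cdot)$ are then positively oriented Jordan curves surrounding $K$. By Lemma~\ref{hopf}, $h_\zeta\overline{h_{\bar\zeta}}$ is holomorphic and real on both ends. It is thus a real constant $c$, which means that
\begin{equation}\label{orth}
h_t\perp h_\theta,\qquad |h_t|^2-|h_\theta|^2=4c .
\end{equation}
We put $\kappa=|h_t|/|h_\theta|$. If $c\ge0$, then $\kappa\ge1$.

If $c<0$, we scale the target so that $4c=-1$. Then $g=2h_\zeta$ is holomorphic, $2h_{\bar\zeta}=-1/\bar g$, and $|g|>1$ because $J_h>0$. Write $g=e^G$ with $G=\omega+i\phi$. We obtain
\begin{equation}\label{rep}
dh=e^{i\phi}(\sinh\omega\,dt+i\cosh\omega\,d\theta),\qquad\omega>0,\qquad\kappa=\tanh\omega .
\end{equation}
This is the classical Weierstrass representation of the minimal surface $(h,t)$; compare \cite{IKO2,OS}. The Nitsche map corresponds to $G(\zeta)=\zeta$. We record three properties of the positive harmonic function $\omega$.

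\medskip\noindent\emph{Observation 1.} There is a constant $b\ge0$ such that $\frac1{2\pi}\int_0^{2\pi}\omega(t,\theta)\,d\theta=t+b$.

Indeed, the tangent of a positively oriented Jordan curve turns by $2\pi$, so $\int\omega_t\,d\theta=\int\phi_\theta\,d\theta=2\pi$. Positivity of $\omega$ gives $b\ge0$.

\medskip\noindent\emph{Observation 2.} The function $m(t)=\min_\theta\omega(t,\theta)$ is concave.

This follows from the minimum principle, applied to $\omega$ minus a linear function of $t$.

\medskip\noindent\emph{Observation 3.} We have $|\nabla\log\omega|\le\dfrac{\pi}{L\sin(\pi t/L)}$.

This is Harnack's inequality $|\nabla u|\le u/y$ for the upper half-plane, transferred to the strip by $e^{i\pi\zeta/L}$.

\medskip
Our examples are built by reading \eqref{rep} backwards. Let $G=\omega+i\phi$ be holomorphic in the strip $0<t<L$ and continuous in its closure. Suppose that $G(\zeta+2\pi i)=G(\zeta)+2\pi i$ and that $\omega>0$ in the open strip. The form in \eqref{rep} equals $\frac12(e^Gd\zeta-e^{-\bar G}d\bar\zeta)$, so it is closed. If its period vanishes, it defines a map $h\in C^1(\overline{\Cy_L})$ with $J_h=\sinh\omega\cosh\omega>0$ in $\Cy_L$. Let $\gamma_0=h(0,\cdot)$ and $\gamma_1=h(L,\cdot)$.

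\medskip\noindent\emph{Observation 4.} Suppose that the winding numbers satisfy $\ind(\gamma_0,y)\ge0$ and $\ind(\gamma_1,y)\le1$ for all $y$ off the curves. Then $h$ is a diffeomorphism onto a bounded doubly connected domain of finite modulus.

A point $y$ off the curves has $\ind(\gamma_1,y)-\ind(\gamma_0,y)\le1$ preimages. The curves have zero area and $h$ is open, so $h$ is injective. The boundary of the image consists of $\gamma_0$ and $\gamma_1$. Neither is a point, since $|h_\theta|\ge1$.

\section{Free Lagrangians}

A free Lagrangian is a differential expression whose integral is the same for all homeomorphisms in a given homotopy class \cite{IO1}. Let $\chi=(T,\Theta)$ be an orientation-preserving homeomorphism of $\Cy_L$ onto $\Cy_M$ of class $W^{1,2}_{\rm loc}$. We use the following consequences of three basic examples.
\begin{enumerate}[(i)]
\item Pullback of an area form: $\int_{\Cy_L}N(\chi)J_\chi=\int_{\Cy_M}N$ for continuous $N\ge0$. Such homeomorphisms satisfy Lusin's condition, see \cite{HK}.
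\item The radial one: $\int_0^L|T_t|\,dt\ge M$ for almost every $\theta$.
\item The tangential one: $\int_0^{2\pi}|\Theta_\theta|\,d\theta\ge2\pi$ for almost every $t$.
\end{enumerate}
The fourth concerns a diffeomorphism $h$ of $\Cy_L$ onto $\Omega^*$, normalized as in Section 2. Let $A(t)=\frac12\int_0^{2\pi}\im(\bar hh_\theta)\,d\theta$ be the area enclosed by $h(t,\cdot)$.
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item For every $C^1$ weight $\tau(t)$,
\[
\frac d{dt}(\tau A)=\int_0^{2\pi}\Big(\tau J_h+\frac{\dot\tau}2\im(\bar hh_\theta)\Big)d\theta .
\]
\end{enumerate}
As in \cite{KO}, we pair (iv) with the isoperimetric inequality in the form
\begin{equation}\label{iso}
\int_0^{2\pi}\im(\bar hh_\theta)\,d\theta\le\frac1{2\pi}\Big(\int_0^{2\pi}|h_\theta|\,d\theta\Big)^2\le\int_0^{2\pi}|h_\theta|^2\,d\theta .
\end{equation}

The characterization of minimizers by their Hopf differentials is due to Iwaniec and Onninen \cite{IO2}. The case that we need has a short direct proof.

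\begin{lemma}\label{minimal}
Let $h$ be a diffeomorphism of $\Cy_L$ onto $\Omega^*$ that satisfies \eqref{rep} with $\omega$ bounded. Then $h$ is energy-minimal.
\end{lemma}

\begin{proof}
Let $f$ be a competitor, and put $\chi=h^{-1}\circ f=(T,\Theta)$. By \eqref{rep},
\[
|Df|^2=\sinh^2\omega(\chi)\,|D\chi|^2+|\nabla\Theta|^2\ge2\sinh^2\omega(\chi)\,J_\chi+2|\Theta_\theta|-1 .
\]
Now (i) and (iii) give $\E[f]\ge\int_{\Cy_L}(2\sinh^2\omega+1)=\E[h]$.
\end{proof}

The next lemma is a version of the length--area method.

\begin{lemma}\label{modulus}
Let $h$ be a diffeomorphism of $\Cy_L$ onto $\Omega^*$ with $h_t\perp h_\theta$, and suppose that $M=\Mod\Omega^*$ is finite. Then
\[
M\ge\int_0^L\min_\theta\kappa\,dt,\qquad
\frac{2\pi}M\ge\int_0^{2\pi}\Big(\int_0^L\kappa\,dt\Big)^{-1}d\theta,\qquad
M\le\frac1{2\pi}\int_{\Cy_L}\kappa .
\]
\end{lemma}

\begin{proof}
Let $\Psi$ map $\Omega^*$ conformally onto $\Cy_M$, and write $\Psi\circ h=(T,\Theta)$. Each component of $\Psi$ has Dirichlet integral $2\pi M$. In the orthogonal coordinates $(t,\theta)$ this reads
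\[
2\pi M=\int_{\Cy_L}\big(\kappa^{-1}\Theta_t^2+\kappa\,\Theta_\theta^2\big)=\int_{\Cy_L}\big(\kappa^{-1}T_t^2+\kappa\,T_\theta^2\big).
\]
By (iii) and the Cauchy--Schwarz inequality, $\int\kappa\,\Theta_\theta^2\,d\theta\ge2\pi\min_\theta\kappa$. In the same way (ii) gives $\int\kappa^{-1}T_t^2\,dt\ge M^2/\int\kappa\,dt$. These yield the first two estimates. The third follows from the second, because a harmonic mean does not exceed the arithmetic mean.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

\begin{proof}
Fix $0<\eps<1/(2\cosh2L)$. For $b\ge0$ let $G=\zeta+b+\eps\sinh2\zeta$, so that
\[
\omega=t+b+\eps\sinh2t\cos2\theta,\qquad\phi=\theta+\eps\cosh2t\sin2\theta .
\]
On the closed cylinder $\omega_t=\phi_\theta=1+2\eps\cosh2t\cos2\theta>0$. Hence $\omega>b$ for $t>0$. The form \eqref{rep} changes sign under $\theta\mapsto\theta+\pi$, so its period vanishes and it defines a map $h_b$.

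Each curve $h_b(t,\cdot)$, $0\le t\le L$, is real-analytic. It has curvature $\phi_\theta/\cosh\omega>0$ and total turning $2\pi$, so it is a strictly convex Jordan curve. By Observation 4 and Lemma~\ref{minimal}, $h_b$ is an energy-minimal diffeomorphism onto a domain $\Omega_b^*$ bounded by two such curves. The inner one has nonconstant curvature.

Take $b=0$. For every $t>0$ the function $\omega(t,\cdot)$ is positive and nonconstant, with mean $t$. Since $\tanh$ is strictly concave on $(0,\infty)$, Lemma~\ref{modulus} and Jensen's inequality give
\begin{equation}\label{jensen}
\Mod\Omega_0^*\le\frac1{2\pi}\int_{\Cy_L}\tanh\omega<\int_0^L\tanh t\,dt=\log\cosh L .
\end{equation}
This is the first assertion.

The integral of $\tanh\omega$ is continuous in $b$, so $\Mod\Omega_b^*<\log\cosh L$ for small $b>0$ as well. For large $b$, Lemma~\ref{modulus} gives $\Mod\Omega_b^*\ge L\tanh b>\log\cosh L$. Finally, $\Mod\Omega_b^*$ is continuous for $b>0$, because $h_{b'}\circ h_b^{-1}$ is quasiconformal with distortion tending to $1$ as $b'\to b$. Some $b>0$ therefore gives equality.
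\end{proof}

Note that \eqref{jensen} used only that $\omega(t,\cdot)$ is nonconstant with mean $t$. It holds for every nonradial minimizer with $c<0$ and $b=0$ in Observation 1 whose target has finite modulus.

\section{Proof of Theorem \ref{thmB}}

\begin{proof}
The upper bounds in \eqref{twosided} and \eqref{large} follow from Theorem~\ref{thmA}. We prove the lower bounds next, and then construct the targets needed for \eqref{small}.

\medskip\noindent\textbf{Part 1. The lower bounds.}
Let $h$ be energy-minimal. We may assume that $M=\Mod\Omega^*$ is finite. If $c\ge0$, then $M\ge L$ by Lemma~\ref{modulus}, which is more than we claim. If $c<0$, the same lemma gives
\[
M\ge\int_0^L\tanh m(t)\,dt .
\]
By Observation 1, every circle $\{t\}\times\mathbb R/2\pi\mathbb Z$ contains a point where $\omega\ge t$. All other points of the circle lie within distance $\pi$ of it. Observation 3 therefore yields
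\begin{equation}\label{harnack}
m(t)\ge t\exp\Big(-\frac{\pi^2}{L\sin(\pi t/L)}\Big).
\end{equation}
In particular $m(L/2)\ge\delta L/2$. As $m$ is concave and positive, $m(t)\ge\delta\min(t,L-t)$. Integration gives the lower bound in \eqref{twosided}. That bound is asymptotic to $\delta L^2/4$ as $L\to0$, which proves the lower estimate in \eqref{small}.

Now let $L\ge2$. For $L/2\le t\le L-1$ we have $L\sin(\pi t/L)\ge2$. So \eqref{harnack} gives $m\ge c_0L$ there, with $c_0=\frac12e^{-\pi^2/2}$. By concavity, $m(t)\ge c_0L(L-t)$ on $[L-1,L)$. We use $\int_0^\infty(1-\tanh x)\,dx=\log2$ and $1-\tanh x\le2e^{-2x}$ to obtain
\[
L-M\le\int_0^L(1-\tanh m)\,dt\le\frac{\log2}\delta+Le^{-2c_0L}+\frac{\log2}{c_0L}=\log2+O(1/L).
\]
This completes the proof of \eqref{large}.

\medskip\noindent\textbf{Part 2. A target with a long thin neck.}
We shall make $\omega$ vanish on most of both boundary circles, so that it decays at the fastest rate permitted by Observation 3. To do this we prescribe the image of $G$. Below, $C$ and $c_1$ denote positive absolute constants that may change from line to line.

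Let $N$ be large, and put $\eps=e^{-N}$ and $B=2\log N$. Consider the slit rectangle
\[
P=\{\omega+i\phi:\ 0<\omega<B,\ 0<\phi<5\pi/4\}\setminus S,\qquad S=(0,\eps]+i\pi .
\]
For $s\in[0,B-1]$ we regard $P$ as a quadrilateral with the following sides, in counterclockwise order:
\begin{itemize}
\item the real segment $[s,B]$;
\item the polygonal path $\Sigma_1$ through $B$, $B+5\pi i/4$, $5\pi i/4$, $i\pi$;
\item the two banks of $S$;
\item the polygonal path $\Sigma_0$ through $i\pi$, $0$, $s$.
\end{itemize}
For exactly one $L=L(s)$ there is a conformal map $G$ of $(0,L)\times(0,\pi)$ onto $P$ that takes the sides $\theta=0$, $t=L$, $\theta=\pi$, $t=0$ to these four sides. It is continuous on the closed rectangle. Since $\phi=0$ on $\theta=0$ and $\phi=\pi$ on $\theta=\pi$, reflection extends $G$ to the whole strip, with
\[
G(\bar\zeta)=\overline{G(\zeta)},\qquad G(\zeta+2\pi i)=G(\zeta)+2\pi i .
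\]
We have $\omega>0$ in the open strip and $\omega(t,\pi)\le\eps$. In the next two claims we view $t$ and $\theta$ as conjugate harmonic functions on $P$.

\medskip\noindent\textbf{Claim 1.} Uniformly in $s$,
\begin{equation}\label{size}
N-1\le\pi^2/L\le N+C\log N .
\end{equation}

The Dirichlet integral of $t$ over $P$ is $\pi L$. On each semicircle centered at $i\pi$ with radius between $\eps$ and $1/2$, the function $t$ runs from $0$ to $L$. Hence $\pi L\ge L^2(N-1)/\pi$, which is the first inequality.

For the second, note that $t/L$ has the least Dirichlet integral among functions $u$ equal to $0$ on $\Sigma_0$ and to $1$ on $\Sigma_1$. Put $w=\omega+i(\phi-\pi)$. For $2\eps\le|w|\le1/2$ take $u=\frac12+\frac1\pi\arg w$, which contributes at most $N/\pi$. In the slit half-disk $|w|<2\eps$ take a rescaled copy of one fixed extension of finite energy, which contributes a constant. Outside $\{|w|<1/2\}$ the paths $\Sigma_0$ and $\Sigma_1$ are at distance at least $1$ from each other. There $u$ has an extension with Lipschitz constant $C$, which contributes at most $CB$. Thus $\pi/L\le N/\pi+CB$, and Claim 1 follows.

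\medskip\noindent\textbf{Claim 2.} If $N$ is large, the form \eqref{rep} has period zero for some $s$.

By symmetry the period is $2i\Pi(s)$, where
\[
\Pi(s)=\int_0^\pi\cos\phi(0,\theta)\cosh\omega(0,\theta)\,d\theta .
\]
The map $G$ is the inverse of an elliptic integral followed by a fixed Riemann map onto $P$, and the four prevertices depend continuously on $s$. So $\Pi$ is continuous, and it suffices to show that it changes sign. Along $\Sigma_0$, the rate of change of $\theta$ is the inner normal derivative of $t$.

Let $s=0$. Then $\omega=0$ on $\Sigma_0$. By even reflection in the real axis, $t$ is harmonic in $(0,1)\times(-\pi,\pi)$. It takes values in $[0,L]$ and vanishes where $\omega=0$. Its normal derivative is therefore at most $CL$ for $|\phi|\le2\pi/3$. So the set of $\theta\in(0,\pi)$ with $\phi(0,\theta)\le2\pi/3$ has length at most $CL$, and
\[
\Pi(0)\le CL-\tfrac12(\pi-CL)<0
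\]
by \eqref{size}.

Let $s=B-1$. In the rectangle $(B-4,B-1)\times(0,5\pi/4)$ the function $t$ is nonnegative, vanishes on the bottom and equals $L$ on the top. It dominates $L$ times the harmonic measure of the top. By Hopf's lemma, its normal derivative is at least $c_1L$ on $[B-3,B-2]$. This segment thus corresponds to a $\theta$-interval of length at least $c_1L$, on which the integrand of $\Pi$ is at least $\frac12e^{B-3}$. Everywhere on $\Sigma_0$ the integrand is at least $-1$. Since $e^B=N^2$, \eqref{size} gives
\[
\Pi(B-1)\ge c_1LN^2-\pi>0 .
\]
This proves Claim 2. We fix such an $s$ and let $h$ be the resulting map.

\medskip\noindent\textbf{Claim 3.} The map $h$ is a diffeomorphism onto its image.

Along $\gamma_0$ the angle $\phi$ is nondecreasing and gains $2\pi$. So $\gamma_0$ is a positively oriented convex curve, and $\ind(\gamma_0,\cdot)\ge0$. Along $\gamma_1$ we have $\im h_\theta=\cos\phi\cosh\omega$. This function is even in $\theta$, and the shape of $\Sigma_1$ shows that it has exactly one zero in $[0,\pi]$, where it changes sign. Hence $\gamma_1$ consists of one arc on which $\im h$ increases and one on which it decreases. It follows that $|\ind(\gamma_1,\cdot)|\le1$, and Observation 4 applies.

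\medskip
Now let $\ell>0$ be small. By \eqref{size} there is an absolute constant $C'$ with
\[
\frac{\pi^2}{L-2L^2}\le N+C'\log N
\]
for all large $N$. Choose $N$ so that the right-hand side equals $\pi^2/\ell$. Then $\ell\le L-2L^2$. Restrict $h$ to the cylinder $L^2<t<L^2+\ell$, of modulus $\ell$. By Lemma~\ref{minimal}, the restriction is energy-minimal onto its image $\Omega^*$.

On this cylinder Observation 3 gives $|\nabla\log\omega|\le\pi/(2L^2)$. Since $\omega(t,\pi)\le\eps$, we get $\kappa\le\omega\le5\eps$ for $|\theta-\pi|\le L^2$. The second estimate of Lemma~\ref{modulus} yields
\[
\frac{2\pi}{\Mod\Omega^*}\ge\frac{2L^2}{5\eps L}.
\]
Therefore $F(\ell)\le5\pi\eps/L\le CNe^{-N}\le\ell^{-C}e^{-\pi^2/\ell}$. This completes the proof of \eqref{small}.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

\begin{proof}
The enclosed area satisfies $A(0+)=|K|$ and $A(L-)=|\Omega^*\cup K|$. For the Nitsche map $A(t)=\pi\cosh^2t$, so we take the weight $\tau=\cosh^{-2}t$. It suffices to show that $\tau A$ is nondecreasing. Since $\dot\tau=-2\tau\tanh t\le0$, (iv) and \eqref{iso} give
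\begin{equation}\label{mono}
\frac d{dt}(\tau A)\ge\tau\int_0^{2\pi}\big(J_h-\tanh t\,|h_\theta|^2\big)\,d\theta .
\end{equation}

\medskip\noindent\textbf{Case 1.} Assume that $c\ge0$. By \eqref{orth}, $J_h=|h_t||h_\theta|\ge|h_\theta|^2$. The integrand in \eqref{mono} is then positive, and $\tau A$ is strictly increasing.

\medskip\noindent\textbf{Case 2.} Assume that $c<0$, and normalize $h$ as in \eqref{rep}. The integrand may now change sign. We claim that
\begin{equation}\label{pointwise}
J_h-\tanh t\,|h_\theta|^2=\frac{\cosh\omega\,\sinh(\omega-t)}{\cosh t}\ge\omega-t ,
\end{equation}
with equality only where $\omega=t$. For $\omega>t$ this follows from $\cosh\omega>\cosh t$ and $\sinh x>x$. For $0<\omega<t$ it follows from
\[
\cosh\omega\,\sinh(t-\omega)=\cosh\omega\,\cosh(t-\omega)\tanh(t-\omega)<(t-\omega)\cosh t .
\]
By Observation 1, the right-hand side of \eqref{pointwise} has mean $b\ge0$ on every circle. Hence $\frac d{dt}(\tau A)\ge2\pi b\tau\ge0$, which proves \eqref{area}.

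If equality holds in \eqref{area}, then $\tau A$ is constant. We are then in Case 2, and \eqref{pointwise} is an equality everywhere. So $\omega=t$ and $\phi=\theta+\text{const}$. Thus $h$ is $\cosh t\,e^{i\theta}$ followed by a similarity, which is the Nitsche map. Conversely, this map is energy-minimal by Lemma~\ref{minimal}, and it gives equality.
\end{proof}

\section{Proof of Theorem \ref{thmD}}

\begin{proof}
Fix distinct points $p_1,\dots,p_{n-1}$ in the unit disk $\D$. There are at least two of them. For small $\eps>0$ let
\[
\Omega_\eps=\D\setminus\bigcup_j\overline{B(p_j,\eps)},\qquad\Omega_\eps^*=2\D\setminus\bigcup_j\overline{B(p_j,\eps)} .
\]
The inclusion is a homotopy equivalence. Suppose that energy-minimal diffeomorphisms $h_\eps\colon\Omega_\eps\to\Omega_\eps^*$ exist along a sequence $\eps\to0$. A fixed diffeomorphism of $\overline\D$ onto $2\overline\D$ that is the identity near each $p_j$ is a competitor. Hence $\E[h_\eps]\le C$.

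We first check that the outer boundaries correspond. If the circle around $p_j$ corresponded to $\{|y|=2\}$, then for a fixed $r_0>0$ and all $\eps<r<r_0$ the image of $\{|z-p_j|=r\}$ would surround $p_1$ and $p_2$. This would give
\[
\E[h_\eps]\ge\frac{|p_1-p_2|^2}{2\pi}\log\frac{r_0}\eps ,
\]
which is impossible for small $\eps$. Along a subsequence, therefore, the holes are matched by a fixed permutation $\sigma$.

The maps $h_\eps$ are harmonic and bounded. A further subsequence converges, with derivatives, locally uniformly in $\D\setminus\{p_j\}$. The limit $h$ extends harmonically to $\D$ and has $J_h\ge0$. The image under $h_\eps$ of a small circle around $p_j$ surrounds $p_{\sigma(j)}$. Letting first $\eps$ and then the radius tend to zero, we find that
\begin{equation}\label{perm}
h(p_j)=p_{\sigma(j)}\qquad\text{for all }j.
\end{equation}

By Lemma~\ref{hopf}, the functions $z^2(h_\eps)_z\overline{(h_\eps)_{\bar z}}$ extend by reflection to a fixed annulus around the unit circle. Their $L^1$ norms there are bounded, so they form a normal family. Consequently $z^2h_z\overline{h_{\bar z}}$ is holomorphic on $\overline\D$ and real on $\partial\D$. It is thus constant, and it vanishes at the origin. As $J_h\ge0$, the map $h$ is holomorphic. It is nonconstant by \eqref{perm}.

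Let $\mu\colon2\D\to\D$ be a M\"obius map with $\mu(h(0))=0$, and write $\mu\circ h=\sum_{k\ge1}a_kz^k$. The functions $|h_\eps|$ have trace $2$ on $\partial\D$ and converge weakly in $W^{1,2}$ near that circle. Hence $|h|$ has trace $2$, and $\sum|a_k|^2=1$. The maps $\mu\circ h_\eps$ are injective with values in $\D$, so Fatou's lemma gives
\[
\pi\sum k|a_k|^2=\int_\D J_{\mu\circ h}\le\pi .
\]
It follows that $\mu\circ h$ is a rotation.

Thus $h$ is an isometry from the hyperbolic metric of $\D$ to that of $2\D$. By \eqref{perm}, the set $\{p_j\}$ has the same diameter in both metrics. This contradicts the Schwarz lemma, by which the inclusion $\D\subset2\D$ strictly decreases distances. So for all sufficiently small $\eps$ there is no energy-minimal diffeomorphism of $\Omega_\eps$ onto $\Omega_\eps^*$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Deformations of annuli with smallest mean distortion}, Arch. Ration. Mech. Anal. 195 (2010), 899--921.
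\bibitem{Ca} T. Carleman, \emph{\"Uber ein Minimalproblem der mathematischen Physik}, Math. Z. 1 (1918), 208--212.
\bibitem{HK} S. Hencl and P. Koskela, \emph{Lectures on Mappings of Finite Distortion}, Lecture Notes in Math. 2096, Springer, 2014.
\bibitem{IKKO} T. Iwaniec, N.-T. Koh, L. V. Kovalev and J. Onninen, \emph{Existence of energy-minimal diffeomorphisms between doubly connected domains}, Invent. Math. 186 (2011), 667--707.
\bibitem{IKO1} T. Iwaniec, L. V. Kovalev and J. Onninen, \emph{The Nitsche conjecture}, J. Amer. Math. Soc. 24 (2011), 345--373.
\bibitem{IKO2} T. Iwaniec, L. V. Kovalev and J. Onninen, \emph{Doubly connected minimal surfaces and extremal harmonic mappings}, J. Geom. Anal. 22 (2012), 726--762.
\bibitem{IO1} T. Iwaniec and J. Onninen, \emph{$n$-harmonic mappings between annuli: the art of integrating free Lagrangians}, Mem. Amer. Math. Soc. 218 (2012).
\bibitem{IO2} T. Iwaniec and J. Onninen, \emph{Mappings of least Dirichlet energy and their Hopf differentials}, Arch. Ration. Mech. Anal. 209 (2013), 401--453.
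\bibitem{Ka} D. Kalaj, \emph{Energy-minimal diffeomorphisms between doubly connected Riemann surfaces}, Calc. Var. Partial Differential Equations 51 (2014), 465--494.
\bibitem{KO} A. Koski and J. Onninen, \emph{Radially symmetry of minimizers to the weighted Dirichlet energy}, arXiv:1904.08213.
\bibitem{Ni} J. C. C. Nitsche, \emph{On the module of doubly-connected regions under harmonic mappings}, Amer. Math. Monthly 69 (1962), 781--782.
\bibitem{OS} R. Osserman and M. Schiffer, \emph{Doubly-connected minimal surfaces}, Arch. Ration. Mech. Anal. 58 (1975), 285--307.
\end{thebibliography}

\end{document}
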